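\documentclass[11pt,leqno]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{proof}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\letk}{\ensuremath{LET_K}}
\newcommand{\letkp}{\ensuremath{LET_K^+}}
\newcommand{\letfp}{\ensuremath{LET_F^+}}
\newcommand{\fde}{\ensuremath{FDE}}
\newcommand{\con}{{\circ}}
\newcommand{\bo}{\mathsf{b}}
\newcommand{\nei}{\mathsf{n}}
\newcommand{\M}{\ensuremath{\mathcal{M}_6}}
\newcommand{\D}{\mathrm{D}}

\begin{document}

\title{\textbf{On the completeness of six-valued logics of evidence and truth: a short proof}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Coniglio and Rodrigues that the logics of evidence and truth \letkp\ and \letfp\ are sound and complete for a six-valued deterministic semantics, and hence decidable. The six values are written as the pairs of natural numbers whose sum is at most $2$. Conjunction and disjunction then act by minima and maxima, and their rules of propagation of classicality are the Belnap-Dunn rules read at a second threshold. A canonical valuation is obtained by counting, with no intermediate semantics and no case analysis over the six-by-six tables. The twist models for \letkp\ and the non-deterministic semantics for \letk\ are recovered from the same argument.
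\end{abstract}

\section*{Introduction}

The Belnap-Dunn logic \fde\ \cite{belnap,dunn} allows the information on a sentence to be missing or contradictory. Logics of evidence and truth \cite{car.rod} add a connective $\con$ that rules out both possibilities, one sentence at a time:
\begin{enumerate}
\item $\con A, A, \neg A \vdash B$,
\item $\con A \vdash A \lor \neg A$.
\end{enumerate}
One may read $\con A$ as saying that the information on $A$ is reliable. Coniglio and Rodrigues \cite{con.rod} introduced the logic \letkp\ and its implication-free companion \letfp, in which further rules, called \emph{propagation rules}, determine when a compound sentence is reliable. Their main theorem says that each of these logics is characterized by a single six-valued matrix \cite[Theorems~3.12, 3.15 and~5.2]{con.rod}.\footnote{References to \cite{con.rod} follow the numbering of the arXiv version.}

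Their proof has two stages. The calculus is first shown to be sound and complete for bivaluations subject to twenty-five clauses. Bivaluations are then matched with six-valued valuations, by checking the clauses in one direction and by going through the three six-by-six tables in the other. The recent papers \cite{borja,rod.con} refer back to this proof. They also record equivalences that unfold formulas such as $\con(A\land B)$, which appear in \cite{borja} as axioms of a Hilbert calculus. The algebra without implication has been studied by other methods, and with other calculi, in \cite{gomes,marc.riv}.

Our aim is to prove the same theorem, for the original calculi and for arbitrary sets of premises, in one stage. As in \cite{con.rod}, we use the standard Lindenbaum construction. The simplification comes from a change of coordinates on the six values, after which the rules and the matrix are described by one and the same table.

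Section~\ref{sec.pairs} explains the coordinates and credits the ideas behind them. Section~\ref{sec.main} contains the whole proof for \letkp, and Section~\ref{sec.letfp} treats \letfp. Section~\ref{sec.other}, which is not needed for the main theorem, recovers two further semantics of \cite{con.rod}.

\section{Two coordinates instead of three}\label{sec.pairs}

In \cite{con.rod} a semantic value is a triple of bits, recording whether $A$, $\neg A$ and $\con A$ hold. The third bit is the inconvenient one. A conjunction may be reliable because it is reliably true or because it is reliably false, and these two reasons obey different laws.

We keep them apart. Give the information for $A$ the degree $0$ if it is absent, $1$ if it is present but not reliable, and $2$ if it is reliable. Do the same for the information against $A$. Each of the six values becomes a pair $z=(z^+,z^-)$:
\[
T=(2,0),\quad T_0=(1,0),\quad \bo=(1,1),\quad \nei=(0,0),\quad F_0=(0,1),\quad F=(0,2).
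\]
These are exactly the pairs of natural numbers with $z^++z^-\leq 2$.

The two degrees can be read off in the language. Following \cite{con.rod}, write $A^T$ for $\con A\land A$ and $A^F$ for $\con A\land\neg A$. We call
\[
A,\qquad \neg A,\qquad A^T,\qquad A^F
\]
the four \emph{tests} of $A$, and say that $A$ \emph{passes} those that hold. The first degree counts how many of $A,A^T$ hold, and the second counts how many of $\neg A,A^F$ hold.

The ingredients are familiar. Treating truth and falsity separately is Dunn's method for \fde\ \cite{dunn}. The operations on pairs used below go back to Kalman \cite{kalman}, pairs with bounded sum are those of Atanassov \cite{atanassov}, and a six-valued De Morgan algebra built from three-valued logic appears in Font and Moussavi \cite{font.mous}. Distinguishing truth-values by a few formulas is a general technique (see \cite{caleiro}), and the division of rules into two types is Smullyan's \cite{smullyan}. That $A^T$ and $A^F$ detect the values $T$ and $F$ is noted in \cite[Remark~3.10]{con.rod}. What we add is the use of the two counts as the canonical valuation.

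\section{The logic \letkp}\label{sec.main}

Formulas are built from a denumerable set of variables with $\land,\lor,\to,\neg,\con$. The following is the calculus of \cite[Definitions~2.1 and~3.2]{con.rod}, rule for rule, arranged by tests.

\begin{definition}\label{def.nd}
Consider the table
\[
\tag{$*$}
\renewcommand{\arraystretch}{1.3}
\begin{array}{|c||c|c|c|}
\hline
 & X=A\land B & X=A\lor B & X=A\to B\\ \hline\hline
X & A \text{ and } B & A \text{ or } B & \text{if } A \text{ then } B\\ \hline
\neg X & \neg A \text{ or } \neg B & \neg A \text{ and } \neg B & A \text{ and } \neg B\\ \hline
X^T & A^T \text{ and } B^T & A^T \text{ or } B^T & A^F \text{ or } B^T\\ \hline
X^F & A^F \text{ or } B^F & A^F \text{ and } B^F & A \text{ and } B^F\\ \hline
\end{array}
\]
The \emph{head} of an entry is the formula named by its row and column. For instance, the bottom right entry has head $(A\to B)^F$. The natural deduction system for \letkp\ has the following rules.
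\begin{itemize}
\item[(i)] For each entry `$Y$ and $Z$' with head $H$:
\[
\infer{H}{Y & Z}\qquad \infer{Y}{H}\qquad \infer{Z}{H}
\]
\item[(ii)] For each entry `$Y$ or $Z$' with head $H$:
\[
\infer{H}{Y}\qquad \infer{H}{Z}\qquad \infer{C}{H & \infer*{C}{[Y]} & \infer*{C}{[Z]}}
\]
\item[(iii)] For the entry `if $A$ then $B$':
\[
\infer[{\to}I]{A\to B}{\infer*{B}{[A]}}\qquad
\infer[{\to}E]{B}{A\to B & A}\qquad
\infer[\to_{CL}]{A\lor(A\to B)}{}
\]
\item[(iv)] For the unary connectives, where a double line marks a rule in both directions:
\[
\infer=[DN]{\neg\neg A}{A}\qquad
\infer=[\con\neg]{\con\neg A}{\con A}\qquad
\infer[I\con]{\con\con A}{}
\]
\[
\infer[EXP^\circ]{B}{\con A & A & \neg A}\qquad
\infer[PEM^\circ]{A\lor\neg A}{\con A}
\]
\end{itemize}
We write $\Gamma\vdash A$ if some deduction of $A$ has all its open assumptions in $\Gamma$.
\end{definition}

Once a meaning is given to `holds', we call $(*)$ \emph{correct} if each head holds exactly when its entry, read classically, is true. We will show that $(*)$ is correct in the matrix and in a maximal set of formulas.

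\subsection{The six-valued semantics}

\begin{definition}[{\cite[Definition~3.9]{con.rod}}]\label{def.matrix}
The matrix \M\ has the six values of Section~\ref{sec.pairs}, and $\D=\{T,T_0,\bo\}$ is its set of designated values. The operations $\land$ and $\lor$ are the meet and the join for the order
\[
F<F_0<\bo,\nei<T_0<T,
\]
in which $\bo$ and $\nei$ are incomparable. The other operations are as follows:
\[
\begin{array}{|l||c|c|c|c|c|c|}
\hline
w & T & T_0 & \bo & \nei & F_0 & F\\ \hline\hline
\neg w & F & F_0 & \bo & \nei & T_0 & T\\ \hline
\con w & T & F & F & F & F & T\\ \hline
z\to w,\ \text{for } z\in\D & T & T_0 & \bo & \nei & F_0 & F\\ \hline
z\to w,\ \text{for } z\in\{\nei,F_0\} & T & T_0 & T_0 & T_0 & T_0 & T_0\\ \hline
F\to w & T & T & T & T & T & T\\ \hline
\end{array}
\]
A \emph{valuation} is a homomorphism from the algebra of formulas to this algebra. We write $\Gamma\models_{\M}A$ if every valuation that maps $\Gamma$ into $\D$ also maps $A$ into $\D$.
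\end{definition}

In our coordinates, $z\leq w$ means that $z^+\leq w^+$ and $z^-\geq w^-$. Therefore
\begin{align*}
z\land w&=\big(\min(z^+,w^+),\,\max(z^-,w^-)\big),\\
z\lor w&=\big(\max(z^+,w^+),\,\min(z^-,w^-)\big),
\end{align*}
since the pairs on the right again have sum at most $2$. Also, $\neg z=(z^-,z^+)$.

Say that a value \emph{holds} if it is in $\D$, and define its four tests as for formulas. Since $\con z$ holds just for $z\in\{T,F\}$, the tests are thresholds:
\[
\tag{$\dagger$}
\begin{array}{ll}
z \text{ holds iff } z^+\geq 1, \qquad & \neg z \text{ holds iff } z^-\geq 1,\\[1mm]
z^T \text{ holds iff } z^+\geq 2, \qquad & z^F \text{ holds iff } z^-\geq 2.
\end{array}
\]
In particular, a value is determined by the tests it passes.

\begin{proposition}\label{prop.values}
The table $(*)$ is correct for values $z,w$ in place of $A,B$.
\end{proposition}
\begin{proof}
A minimum reaches a threshold iff both arguments do, and a maximum reaches it iff at least one does. By $(\dagger)$, this gives the first two columns.

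For the third, suppose that $z$ holds. Then $z^F$ does not, so the entries reduce to the four tests of $w$, and indeed $z\to w=w$. Suppose that $z$ does not hold. Then $z\to w$ is $T$ or $T_0$, so it passes the first test and fails the second and the fourth, as the entries require. It is $T$ iff $z=F$ or $w=T$, which is the third entry.
\end{proof}

\subsection{Soundness and completeness}

\begin{theorem}[Soundness of \letkp\ w.r.t.\ \M]\label{th.sound}
If $\Gamma\vdash A$, then $\Gamma\models_{\M}A$.
\end{theorem}
\begin{proof}
Fix a valuation, and say that a formula holds if its value does. By Proposition~\ref{prop.values}, $(*)$ is correct for formulas. We show by induction on deductions that the conclusion holds whenever the open assumptions do.

For the rules in (i)--(iii) that discharge nothing, this is immediate from $(*)$. In the last rule of (ii), $H$ holds, so $Y$ or $Z$ holds, and the induction hypothesis for the corresponding subdeduction gives $C$. In ${\to}I$, the induction hypothesis says that $B$ holds if $A$ does, so $A\to B$ holds. The rules in (iv) are sound because $\neg\neg z=z$, $\con\neg z=\con z$, $\con\con z=T$, and exactly one of $z,\neg z$ holds when $z\in\{T,F\}$.
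\end{proof}

\begin{proposition}\label{prop.sets}
If $\Gamma\nvdash G$, there is a set $\Delta\supseteq\Gamma$, closed under $\vdash$ and not containing $G$, such that $(*)$ is correct when `holds' means `belongs to $\Delta$'.
\end{proposition}
\begin{proof}
Deductions are finite, so Zorn's lemma gives a set $\Delta\supseteq\Gamma$ that is maximal with $\Delta\nvdash G$. Thus $G\notin\Delta$, and $\Delta,Y\vdash G$ for every $Y\notin\Delta$. It follows that $\Delta\nvdash Y$ for every $Y\notin\Delta$, that is, $\Delta$ is closed under $\vdash$.

Closure settles each entry `$Y$ and $Z$'. For an entry `$Y$ or $Z$', it gives $H\in\Delta$ if $Y\in\Delta$ or $Z\in\Delta$. If neither is in $\Delta$, then $\Delta,Y\vdash G$ and $\Delta,Z\vdash G$, so $H\notin\Delta$ by the last rule of (ii).

Finally, if $A\to B$ and $A$ are in $\Delta$, so is $B$, by ${\to}E$. Conversely, $A\to B\in\Delta$ follows from $B\in\Delta$ by ${\to}I$, and from $A\notin\Delta$ by $\to_{CL}$ and the entry for $A\lor B$.
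\end{proof}

\begin{theorem}[Completeness of \letkp\ w.r.t.\ \M]\label{th.comp}
If $\Gamma\models_{\M}G$, then $\Gamma\vdash G$.
\end{theorem}
\begin{proof}
Suppose that $\Gamma\nvdash G$. Take $\Delta$ as in Proposition~\ref{prop.sets}, and say that a formula holds if it belongs to $\Delta$. For every formula $X$, put
\[
v(X)=\Big(\,\big|\Delta\cap\{X,X^T\}\big|,\ \big|\Delta\cap\{\neg X,X^F\}\big|\,\Big).
\]
If one count is $2$, then $\con X\in\Delta$, and the other count is $0$ by $EXP^\circ$, since $G\notin\Delta$. So $v(X)$ is one of the six values. As $X^T\vdash X$ and $X^F\vdash\neg X$, we see from $(\dagger)$ that
\[
\tag{$\ddagger$} X \text{ and } v(X) \text{ pass the same tests.}
\]
In particular, $v$ maps $\Gamma$ into $\D$ and $G$ outside $\D$. It remains to show that $v$ is a valuation.

\smallskip\noindent
\emph{Binary connectives.} Let $\#\in\{\land,\lor,\to\}$. The table $(*)$ computes the tests of $A\mathbin{\#}B$ from those of $A$ and $B$. By Proposition~\ref{prop.values}, it computes the tests of $v(A)\mathbin{\#}v(B)$ in the same way from those of $v(A)$ and $v(B)$. By $(\ddagger)$, the values $v(A\mathbin{\#}B)$ and $v(A)\mathbin{\#}v(B)$ pass the same tests, so they are equal.

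\smallskip\noindent
\emph{Negation.} By $DN$ and $\con\neg$, the tests of $\neg A$ are interderivable with $\neg A,A,A^F,A^T$, in this order. So the two counts are exchanged: $v(\neg A)=\neg v(A)$.

\smallskip\noindent
\emph{Classicality.} By $PEM^\circ$, the formula $\con X$ holds iff $X^T$ or $X^F$ does, that is, iff $v(X)\in\{T,F\}$. Since $\con\con A$ holds, $v(\con A)\in\{T,F\}$. This value is $T$ iff $\con A$ holds, iff $v(A)\in\{T,F\}$. Hence $v(\con A)=\con v(A)$.
\end{proof}

\begin{corollary}\label{cor.dec}
For finite $\Gamma$, it is decidable whether $\Gamma\vdash A$.
\end{corollary}
\begin{proof}
If $k$ variables occur in $\Gamma\cup\{A\}$, inspect the $6^k$ assignments of values to them.
\end{proof}

\section{Dropping implication: the logic \letfp}\label{sec.letfp}

The logic \letfp\ is obtained by removing $\to$ from the language, and the third column of $(*)$, with its rules, from Definition~\ref{def.nd}. Let $\mathcal{M}_6^1$ be \M\ without the operation $\to$.

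\begin{theorem}[Soundness and completeness of \letfp\ w.r.t.\ $\mathcal{M}_6^1$]
For every set $\Gamma\cup\{A\}$ of implication-free formulas, $\Gamma\vdash_{\letfp}A$ iff $\Gamma\models_{\mathcal{M}_6^1}A$. Consequently, \letfp\ is decidable and is the implication-free fragment of \letkp.
\end{theorem}
\begin{proof}
In Section~\ref{sec.main}, implication and its rules are used only to treat the third column of $(*)$. Deleting that column from the proofs gives the equivalence and decidability. The last claim follows because $\mathcal{M}_6^1$ and \M\ evaluate implication-free formulas alike.
\end{proof}

\section{Recovering twist models and the Nmatrix for \letk}\label{sec.other}

\subsection{Twist models}

Let $\mathcal{B}$ be a Boolean algebra with operations $\sqcap,\sqcup,\Rightarrow,{\sim}$. The twist structure $\mathcal{T}_{\mathcal{B}}$ of \cite[Definition~4.1]{con.rod} consists of the triples $z$ over $\mathcal{B}$ with $z_3\leq z_1\sqcup z_2$ and $z_1\sqcap z_2\sqcap z_3=0$. With the abbreviations $z_t=z_1\sqcap z_3$ and $z_f=z_2\sqcap z_3$, its operations are
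\begin{align*}
z\land w&=\big(z_1\sqcap w_1,\ z_2\sqcup w_2,\ (z_t\sqcap w_t)\sqcup z_f\sqcup w_f\big),\\
z\lor w&=\big(z_1\sqcup w_1,\ z_2\sqcap w_2,\ z_t\sqcup w_t\sqcup(z_f\sqcap w_f)\big),\\
z\to w&=\big(z_1\Rightarrow w_1,\ z_1\sqcap w_2,\ z_f\sqcup w_t\sqcup(z_1\sqcap w_f)\big),
\end{align*}
together with $\neg z=(z_2,z_1,z_3)$ and $\con z=(z_3,{\sim}z_3,1)$. Designating the triples with $z_1=1$ gives a matrix $\mathcal{M}(\mathcal{B})$.

\begin{corollary}[{\cite[Theorem~4.3]{con.rod}}]
$\Gamma\vdash A$ iff $\Gamma\models_{\mathcal{M}(\mathcal{B})}A$ for every Boolean algebra $\mathcal{B}$.
\end{corollary}
\begin{proof}
Identify each of the six values $z$ with the triple of bits saying whether $z$, $\neg z$ and $\con z$ hold. Then $z_1,z_2,z_t,z_f$ are the outcomes of the four tests, and $z_3=z_t\sqcup z_f$. By Proposition~\ref{prop.values} and the tables for $\neg$ and $\con$, we get $\M=\mathcal{M}(\mathbf{2})$, where $\mathbf{2}$ is the two-element Boolean algebra. So Theorem~\ref{th.comp} gives completeness.

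By Stone's theorem, every $\mathcal{B}$ embeds in a power $\mathbf{2}^I$. This embeds $\mathcal{T}_{\mathcal{B}}$ in $(\mathcal{T}_{\mathbf{2}})^I$, and a triple is designated iff all its projections are. Soundness follows by applying Theorem~\ref{th.sound} to each projection.
\end{proof}

The same proof works for \letfp. The embedding also shows that $\mathcal{T}_{\mathcal{B}}$ is a bounded lattice, which is proved in \cite[Theorem~4.5]{con.rod} with the help of an automatic prover.

\subsection{The logic \letk}

The logic \letk\ omits the propagation rules, namely $\con\neg$, $I\con$, and the rules for the last two rows of $(*)$. Its non-deterministic matrix $\mathcal{M}_{\letk}$ \cite[Definition~2.12]{con.rod} relaxes \M\ as follows. For $\land,\lor,\to,\neg$, a valuation may choose any value that agrees with the output of \M\ on the first two tests. For $\con$, it may choose any value that agrees with that output on the first test.

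\begin{corollary}[{\cite[Theorems~2.15 and~2.17]{con.rod}}]
$\Gamma\vdash_{\letk}A$ iff $\Gamma\models_{\mathcal{M}_{\letk}}A$.
\end{corollary}
\begin{proof}
Under such a valuation $v$, the formulas $\neg X$ and $\con X$ hold iff the values $\neg v(X)$ and $\con v(X)$ of \M\ do. So the first two rows of $(*)$ remain correct, and $DN$, $EXP^\circ$ and $PEM^\circ$ remain sound. The induction of Theorem~\ref{th.sound} therefore applies.

Conversely, the proof of Proposition~\ref{prop.sets} gives, in \letk, a set $\Delta$ for which the first two rows are correct. Define $v$ as in Theorem~\ref{th.comp}. The proof of $(\ddagger)$ used no propagation rule. The two rows give the required agreement for the binary connectives, $DN$ gives it for $\neg$, and $PEM^\circ$ gives it for $\con$.
\end{proof}

\end{document}
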